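# Estimating Linear Covariance Models from a Single Observation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to estimate the covariance $\Sigma$ of an $n$-dimensional Gaussian vector from one draw of the vector, when $\Sigma$ lies in a known $q$-dimensional space of matrices. This is the classical variance components problem, and its likelihood is not concave. With $\tilde O$ hiding logarithms of the dimension and the condition number, our results are:

- A polynomial time estimator with Kullback–Leibler error $\tilde O(q^{3/2})$ in every linear covariance model, with no condition on the design.
- A polynomial time estimator with the parametric error $\tilde O(q)$ whenever the leverage $\tau$ of the model at $\Sigma$ is at most $1/\tilde O(\sqrt q)$. It needs no starting value, and it agrees to first order with an oracle that attains the Cramér–Rao bound.
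- Given $m\ge\tilde O(1)$ independent draws, error $\tilde O(q/m)$ in every model. Given $m\ge\tilde O(1+\tau)$, relative spectral error $\tilde O(\sqrt{\tau/m})$, which is optimal up to logarithms around every $\Sigma$.

The earlier general guarantees that we know of need more draws than dimensions, lose a power of the condition number, or take time exponential in $q$.

Our algorithm shrinks a spectral upper bound on $\Sigma$ by repeated weighted least squares. A reweighting step keeps leverage small, and added noise allows one observation to be used in every round.

## 1 Introduction

Given symmetric matrices $M_1,\dots,M_q\in\mathbb R^{n\times n}$, the associated *linear covariance model* consists of the distributions $N(0,\Sigma)$ with $\Sigma=\sum_i w_iM_i\succ0$. These models describe random effects in genetics and longitudinal studies, moving averages, Brownian motion on trees, and Gaussian processes with several kernels. Methods for fitting them go back to Hartley and Rao [8], Rao [16] and Anderson [1]. The main difficulty is that the log-likelihood is not concave in $w$ and can have many local maxima.

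Zwiernik, Uhler and Richards [20] showed that replication removes this difficulty. With about $14n$ independent draws, hill climbing from the least squares estimator reaches the global maximum with high probability. Their analysis needs a nonsingular sample covariance. However, in many uses of these models the whole data set is a *single* draw.

**Mixed Models:** Here $y=Db+\sum_i Z_iu_i$ with independent $u_i\sim N(0,w_iI)$, and we wish to estimate the variance components $w_i$. There is one vector $y$. The designs $Z_i$ may be crossed and unbalanced, and the $w_i$ may differ by orders of magnitude.

**Time Series and Spatial Data:** Here $y$ is one trajectory or one field, and its covariance is a sum of known kernels with unknown weights. The covariance is often badly conditioned, and prediction depends on its small eigenvalues. Relative error is therefore needed.

For a single draw there is a well developed asymptotic theory of the likelihood equations, under conditions on the design [10, 14, 15]. It does not provide an efficient algorithm that is guaranteed to find a good root. Searching a net over the parameters takes time exponential in $q$.

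Quadratic estimators with fixed weights [16] are easy to compute, but their squared relative error can grow as the square of the condition number. For example, take three equal groups of independent coordinates with variances $w_1$, $w_1+w_2$ and $w_1+2w_2$. The unweighted estimate of $w_1$ has standard error at least of order $w_2/\sqrt n$, however small $w_1$ is. Finite sample bounds for particular structures, such as Toeplitz matrices [7], typically measure error against the largest eigenvalue.

In this paper we give a polynomial time estimator for every linear covariance model that uses one draw and whose error depends only polylogarithmically on the dimension and the condition number. To our knowledge no such estimator was known. Its Kullback–Leibler error is $\tilde O(q^{3/2})$.

Sharper bounds depend on a leverage parameter $\tau\ge q/n$, which equals $q/n$ when information is spread evenly over all directions. For fixed $q$ our estimator is asymptotically efficient once $\tau$ is polylogarithmically small. No estimator is spectrally consistent unless $\tau$ is small, in the sense of Theorem 3.7.

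We obtain these results by maintaining a matrix $V\succeq\Sigma$ and using it as the weight in a least squares fit, which yields a smaller upper bound. Chains of this kind, in which each spectral approximation preconditions the next, appear in row sampling [13], in streaming sparsification [12], in structured matrix recovery from matrix-vector products [9], and in private covariance estimation [11]. Two obstacles arise in our setting.

First, one draw cannot determine $\Sigma$ in directions of high leverage, and errors there spread to other directions. We enlarge $V$ until no such direction remains, in the spirit of the row reweighting of Cohen et al. [3]. We bound the cost of doing so by the log determinant of the Fisher information.

Second, $V$ depends on the same draw that the next fit will use. We control this dependence by adding Gaussian noise to each fit, an idea from adaptive data analysis [6, 17].

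We remark that the parametric rate is $q$. For a single draw and unrestricted leverage our bound exceeds it by a factor $\tilde O(\sqrt q)$, and we do not know whether this factor can be removed. It disappears when the leverage is small or when polylogarithmically many draws are available. Our guarantees assume that the Gaussian model is correct, and we do not claim to compute the maximum likelihood estimator.

**Paper Organization** Section 2 fixes notation and tools, and Section 3 states the results. Section 4 derives our estimators from one theorem about a pilot estimate, and Section 5 proves that theorem. Appendix A proves a concentration inequality and Appendix B proves the lower bound.

## 2 Preliminaries

### 2.1 Notation

**Basics**: We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the Loewner order. Throughout, $\mathcal L$ is a space of symmetric $n\times n$ matrices of dimension $q\ge1$, and $\Sigma\in\mathcal L$ is the true covariance. For a condition number bound $\kappa\ge2$ and a failure probability $\delta\le1/2$ we set
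$$L=10\ln(n\kappa/\delta).$$
The notation $\tilde O$ hides powers of $L$. We have not tried to optimize these powers.

**Relative Norms**: For $U\succ0$ and symmetric $X,Y$ let
$$\langle X,Y\rangle_U=\operatorname{tr}(U^{-1}XU^{-1}Y),\qquad \|X\|_U=\|U^{-1/2}XU^{-1/2}\|_F,\qquad \|X\|_{U,\rm op}=\|U^{-1/2}XU^{-1/2}\|.$$
Both norms decrease when $U$ increases in the Loewner order. The Fisher information of the model at $\Sigma$ is $\frac12\langle\cdot,\cdot\rangle_\Sigma$.

**Divergence**: The Kullback–Leibler divergence between $N(0,\Sigma)$ and $N(0,Y)$ is
$$D(\Sigma\|Y)=\tfrac12\left[\operatorname{tr}(Y^{-1}\Sigma)-n-\ln\det(Y^{-1}\Sigma)\right].$$
This is half the Bregman divergence of $-\ln\det$. Since $\frac12[(1+d)^{-1}-1+\ln(1+d)]\le d^2$ for $d\ge-1/2$,
$$\|Y-\Sigma\|_{\Sigma,\rm op}\le\tfrac12\quad\Longrightarrow\quad D(\Sigma\|Y)\le\|Y-\Sigma\|_\Sigma^2. \tag{2.1}$$

**Leverage**: Let $M_1,\dots,M_q$ be a basis of $\mathcal L$ that is orthonormal for $\langle\cdot,\cdot\rangle_U$, and let $E_j=U^{-1/2}M_jU^{-1/2}$. The *leverage matrix* $T(U)=\sum_jE_j^2$ does not depend on the basis and has trace $q$. The *leverage* of the model is $\tau=\|T(\Sigma)\|$. For any symmetric $E_1,\dots,E_q$ and $c\in\mathbb R^q$, Cauchy–Schwarz gives
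$$\Big\|\sum_jc_jE_j\Big\|\le\|c\|\,\Big\|\sum_jE_j^2\Big\|^{1/2}. \tag{2.2}$$

**Excess**: For $U\succeq\Sigma$ let $u_1,\dots,u_n\ge1$ be the eigenvalues of $\Sigma^{-1}U$. We measure the slack in the upper bound $U$ by
$$\Phi(U)=\sum_i\max\{0,\ln(u_i/4)\}.$$

**Running Time**: We count real arithmetic operations, Gaussian draws and symmetric eigendecompositions. One estimator also minimizes an explicit convex function over a convex set $\mathcal K\subseteq\mathcal L$. We assume that $\mathcal K$ admits polynomial time convex minimization, as do the usual constraints on variance components.

### 2.2 Generalized Least Squares

Given $y\in\mathbb R^n$ and $U\succ0$, let $\mathrm{GLS}(U)$ minimize $\|X-yy^\top\|_U$ over $X\in\mathcal L$. This is the step in Rao's MINQUE [16] and Anderson's scoring method [1]. For fixed $U$ and $y\sim N(0,\Sigma)$ it is unbiased.

We call $\Sigma^\circ=\mathrm{GLS}(\Sigma)$ the *oracle estimate*, since computing it requires knowing $\Sigma$. In a basis orthonormal for $\langle\cdot,\cdot\rangle_\Sigma$, the coordinates of $\Sigma^\circ-\Sigma$ have covariance $2I$. This is the Cramér–Rao bound, and it gives $\mathbb E\|\Sigma^\circ-\Sigma\|_\Sigma^2=2q$.

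### 2.3 Gaussian Quadratic Forms

We use the following inequality, whose proof is deferred to Appendix A.

**Lemma 2.1 (Quadratic Forms).** *There is an absolute constant $C_1\ge1$ such that the following holds. Let $r\ge L$ and $0<\mu\le1/r$. Let $E_j,F_j$ for $j\le q$ be symmetric $n\times n$ matrices with*
$$\sum_jE_j^2\preceq\mu I,\qquad\sum_jF_j^2\preceq\mu I,\qquad\Big\|\sum_jc_jF_j\Big\|_F\le\|c\|\ \text{ for all }c.$$
*Let $x\sim N(0,A)$ with $A\preceq I$, and put $z_j=x^\top F_jx-\operatorname{tr}(F_jA)$. With probability at least $1-2e^{-r}$,*
$$\Big\|\sum_jz_jE_j\Big\|\le C_1\sqrt{rL\mu}\qquad\text{and}\qquad\|z\|\le C_1\sqrt{q+rL}.$$

## 3 Overview of Results

All of our results concern the following problem.

**Problem 3.1 (Linear Covariance Estimation).** We are given a basis of $\mathcal L$, a closed convex set $\mathcal K\subseteq\mathcal L$, a number $\kappa\ge2$, and one vector $y\sim N(0,\Sigma)$. The unknown $\Sigma\in\mathcal K$ satisfies $\kappa^{-1}I\preceq\Sigma\preceq I$. The task is to estimate $\Sigma$ in time $\mathrm{poly}(n,L)$.

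A change of coordinates replaces $I$ by any known positive definite matrix. We fix the parameters
$$R=\lceil2L^2\rceil,\qquad p=12(1+C_1^2)(L\sqrt q+L^3),\qquad\gamma=\frac1{256(C_1+3)^2pL}. \tag{3.1}$$
Thus $p$ and $1/\gamma$ are both $\tilde O(\sqrt q)$. We say that the model has *small leverage* if $\tau\le\gamma/(256L)$.

Our estimators are built from a pilot estimate $X$ and an upper bound $V$, which we construct in Section 5. Part (c) below says that for sufficiently rare events we may treat $X$ as if it were independent of $y$.

**Theorem 3.2 (Pilot Estimation).** *In the setting of Problem 3.1, fix a measurable set $\mathcal E\subseteq\mathbb R^n\times\mathcal L$ such that $\Pr[(y,Y)\in\mathcal E]\le2e^{-p}$ for every fixed $Y\in\mathcal L$. Algorithm 2, which does not depend on $\mathcal E$, runs in time $\mathrm{poly}(n,L)$ and returns $V\succ0$ and $X\in\mathcal L$. With probability at least $1-\delta/2$ all of the following hold.*

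*(a) $\Sigma\preceq V$, $\ \Phi(V)=O(qpL^3)$, and $\|X-\Sigma\|_V^2=O(qpL)$.*

*(b) If the model has small leverage, then $\|X-\Sigma\|_{\Sigma,\rm op}\le4\sqrt{\tau/\gamma}$.*

*(c) $(y,X)\notin\mathcal E$.*

One convex program then gives our main result, which holds for every model.

**Theorem 3.3 (Estimation from One Observation).** *There is a $\mathrm{poly}(n,L)$ time algorithm for Problem 3.1 that returns a positive definite $\hat\Sigma\in\mathcal K$ such that, with probability at least $1-\delta$,*
$$D(\Sigma\|\hat\Sigma)=O(q^{3/2}L^4+qL^6).$$

**Corollary 3.4 (Variance Components).** *Let $y=Db+\sum_{i=1}^qZ_iu_i$, where $D$ and the $Z_i$ are arbitrary known matrices with $Z_1=I$, the vector $b$ is unknown, and the $u_i\sim N(0,w_iI)$ are independent. Suppose that $w\in[0,1]^q$ and $w_1\ge w_{\min}>0$. Let the columns of $Q$ be an orthonormal basis of $\ker D^\top$, and put $\Sigma_w=\sum_iw_iQ^\top Z_iZ_i^\top Q$. In polynomial time one can find $\hat w\in[0,1]^q$ with $D(\Sigma_w\|\Sigma_{\hat w})=\tilde O(q^{3/2})$ with probability at least $1-\delta$, where $\kappa=2\sum_i\|Z_i\|^2/w_{\min}$.*

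Under small leverage, one more least squares step matches the oracle.

**Theorem 3.5 (Efficient Estimation).** *Suppose that the model has small leverage, and let $\hat\Sigma=\mathrm{GLS}(X)$ for the pilot $X$ of Theorem 3.2. With probability at least $1-\delta$, the matrix $\hat\Sigma\in\mathcal L$ is positive definite and*
$$D(\Sigma\|\hat\Sigma)=O(q+L^3),\qquad\|\hat\Sigma-\Sigma\|_{\Sigma,\rm op}=O(L\sqrt\tau+pL\tau),$$
$$\|\hat\Sigma-\Sigma^\circ\|_\Sigma^2=O\big(pL\tau\,(q+pL)\big).$$
*In particular, take $\delta=1/n$ along any sequence of models with $q$ fixed and $\tau\ln^8(n\kappa)\to0$. Then the coordinates of $\hat\Sigma-\Sigma$ in a $\langle\cdot,\cdot\rangle_\Sigma$-orthonormal basis converge in law to $N(0,2I)$.*

The hypothesis involves only the leverage at the true $\Sigma$. Nothing is assumed about other points of the model. When $\tau=O(q/n)$ it asks for $n\ge\tilde O(q^{3/2})$.

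With a few independent observations the factors of $\sqrt q$ disappear.

**Theorem 3.6 (Replicated Observations).** *Suppose that Problem 3.1 provides $m$ independent observations, and replace $n$ by $nm$ in the definition of $L$. There is an absolute constant $C$ such that each of the following is achieved in polynomial time with probability at least $1-\delta$.*

*(a) If $m\ge CL^2$, an estimate $\hat\Sigma\in\mathcal K$ with $D(\Sigma\|\hat\Sigma)=O(qL^6/m)$.*

*(b) If $m\ge C(L^2+L^5\tau)$, an estimate $\hat\Sigma\in\mathcal L$ with $\|\hat\Sigma-\Sigma\|_{\Sigma,\rm op}=O(L^2\sqrt{\tau/m})$.*

Finally, in Appendix B we show that leverage governs the spectral error near every point of every model.

**Theorem 3.7 (Local Lower Bound).** *Let $\Sigma_0\in\mathcal L$ be positive definite, let $\tau_0=\|T(\Sigma_0)\|$, and let $\hat\Sigma$ be any estimator based on $m\ge1$ observations. There is $\Sigma\in\mathcal L$ with $\frac12\Sigma_0\preceq\Sigma\preceq\frac32\Sigma_0$ under which, with probability at least $1/4$,*
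$$\|\hat\Sigma-\Sigma\|_{\Sigma,\rm op}\ge c\min\left\{\sqrt{\tau_0/m},\ 1/\sqrt{\ln(2nm)}\right\}.$$
*Here $c>0$ is an absolute constant.*

## 4 Estimators

In this section we derive our estimators from Theorem 3.2. Section 4.1 treats arbitrary models, Section 4.2 treats models of small leverage, and Section 4.3 treats replicated observations.

### 4.1 Arbitrary Models

The pilot $X$ is accurate relative to $V$, but it need not be positive definite. We fit it subject to a barrier that acts only in directions where the fit is much smaller than $V$. Define
$$h(s)=\begin{cases}4s-1-\ln(4s),&0<s\le1/4,\\0,&s>1/4,\end{cases}\qquad G(Y)=\|Y-X\|_V^2+\operatorname{tr}h(V^{-1/2}YV^{-1/2}).$$

**Lemma 4.1.** *Let $\Sigma\preceq V$, and let $\hat\Sigma$ minimize $G$ over $\{Y\in\mathcal K:\kappa^{-1}I\preceq Y\preceq I\}$. Then*
$$D(\Sigma\|\hat\Sigma)\le4\big(\|X-\Sigma\|_V^2+\Phi(V)\big).$$

*Proof.* The function $h$ is nonnegative, convex and continuously differentiable. The function $s^2+h(s)+\frac18\ln s$ is also convex. Indeed, its second derivative is $2+\frac7{8s^2}$ for $s<1/4$, and it is $2-\frac1{8s^2}\ge0$ for $s>1/4$.

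The trace of a convex function of a symmetric matrix is convex. Hence both $G$ and $G+\frac18\ln\det$ are convex. For every feasible $Y$ this gives
$$G(Y)\ge G(\hat\Sigma)+\nabla G(\hat\Sigma)[Y-\hat\Sigma]+\tfrac14D(Y\|\hat\Sigma)\ge G(\hat\Sigma)+\tfrac14D(Y\|\hat\Sigma), \tag{4.1}$$
where the second step uses optimality of $\hat\Sigma$.

Take $Y=\Sigma$ and use $G(\hat\Sigma)\ge0$. Since $h(s)\le\max\{0,\ln(1/(4s))\}$, we have $G(\Sigma)\le\|X-\Sigma\|_V^2+\Phi(V)$, and the lemma follows. ∎

*Proof of Theorem 3.3.* Combine Theorem 3.2(a) with Lemma 4.1. The error is $O(qpL^3)=O(q^{3/2}L^4+qL^6)$.

An approximate minimizer suffices. If $Y$ is feasible and $G(Y)\le G(\hat\Sigma)+\zeta$ with $\zeta$ small, then (4.1) puts the eigenvalues of $\hat\Sigma^{-1}Y$ within $O(\sqrt\zeta)$ of $1$. Since $\operatorname{tr}(\hat\Sigma^{-1}\Sigma)\le n\kappa$, we get $D(\Sigma\|Y)\le D(\Sigma\|\hat\Sigma)+O(n\kappa\sqrt\zeta)$. We take $\zeta$ to be a small multiple of $(n\kappa)^{-2}$. ∎

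*Proof of Corollary 3.4.* We have $Q^\top y\sim N(0,\Sigma_w)$ and $w_{\min}I\preceq\Sigma_w\preceq\sum_i\|Z_i\|^2I$. Rescale, and apply Theorem 3.3 with $\mathcal K$ the image of $[0,1]^q$. ∎

### 4.2 Models of Small Leverage

We first show that nearly correct weights give nearly the oracle estimate, provided that they do not depend on $y$.

**Lemma 4.2.** *Let $U$ be fixed with $\|U-\Sigma\|_{\Sigma,\rm op}\le\epsilon\le1/10$, and suppose that $\tau\le1/p$. With probability at least $1-2e^{-p}$,*
$$\|\mathrm{GLS}(U)-\Sigma^\circ\|_{\Sigma,\rm op}\le10C_1\epsilon\sqrt{pL\tau},\qquad\|\mathrm{GLS}(U)-\Sigma^\circ\|_\Sigma\le10C_1\epsilon\sqrt{q+pL}.$$

*Proof.* Change coordinates so that $\Sigma=I$, and let $E_1,\dots,E_q$ be a Frobenius-orthonormal basis of $\mathcal L$. Put $W=U^{-1}$ and $\Gamma_{jk}=\operatorname{tr}(WE_jWE_k)$. Then $\|W\|\le10/9$ and $\|W-I\|\le2\epsilon$. Also $(1-\epsilon)^2I\preceq\Gamma^{-1}\preceq(1+\epsilon)^2I$, so $\|\Gamma^{-1}-I\|\le3\epsilon$.

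Let $\tilde E_j=\sum_k(\Gamma^{-1})_{jk}E_k$. The normal equations give
$$\mathrm{GLS}(U)-\Sigma^\circ=\sum_j(y^\top F_jy)E_j,\qquad F_j=W\tilde E_jW-E_j.$$
Both estimates are unbiased, so each $y^\top F_jy$ has mean zero. Write
$$F_j=W(\tilde E_j-E_j)W+(W-I)E_jW+E_j(W-I).$$
The matrix obtained by stacking the $E_j$ vertically has norm $\sqrt\tau$. Bounding the three terms separately, the stacked $F_j$ have norm at most
$$\left(3(10/9)^2+2(10/9)+2\right)\epsilon\sqrt\tau\le10\epsilon\sqrt\tau.$$
The same decomposition gives $\|\sum_jc_jF_j\|_F\le10\epsilon\|c\|$. Apply Lemma 2.1 to $E_j$ and $F_j/(10\epsilon)$ with $r=p$ and $\mu=\tau$. ∎

*Proof of Theorem 3.5.* Let $\epsilon=4\sqrt{\tau/\gamma}$. Small leverage gives $\epsilon\le1/(4\sqrt L)\le1/10$.

Let $\mathcal E$ consist of the pairs $(y,U)$ for which $\|U-\Sigma\|_{\Sigma,\rm op}\le\epsilon$ but the conclusion of Lemma 4.2 fails. By that lemma, $\mathcal E$ satisfies the hypothesis of Theorem 3.2. By parts (b) and (c), with probability $1-\delta/2$ the conclusion of Lemma 4.2 holds for $U=X$. Since $\epsilon^2=O(pL\tau)$, this is the stated bound on $\|\hat\Sigma-\Sigma^\circ\|_\Sigma$.

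Next apply Lemma 2.1 to the oracle, with $r=L$ and $\mu=\tau$. Except with probability $2e^{-L}\le\delta/2$,
$$\|\Sigma^\circ-\Sigma\|_{\Sigma,\rm op}\le C_1L\sqrt\tau,\qquad\|\Sigma^\circ-\Sigma\|_\Sigma\le C_1\sqrt{q+L^2}.$$
The triangle inequality gives the stated spectral bound. That bound is also at most $(1+10\epsilon)C_1\sqrt{pL\tau}\le1/2$, so $\hat\Sigma\succ0$ and (2.1) applies. Hence
$$D(\Sigma\|\hat\Sigma)=O\big(q+L^2+\epsilon^2(q+pL)\big)=O(q+L^2+p)=O(q+L^3).$$

For the last claim, fixed $q$ gives $p=O(L^3)$. The model therefore eventually has small leverage, and $\|\hat\Sigma-\Sigma^\circ\|_\Sigma^2=O(L^8\tau)\to0$ with probability tending to one.

A unit linear combination of the coordinates of $\Sigma^\circ-\Sigma$ has the form $\sum_i\lambda_i(g_i^2-1)$ with independent standard normal $g_i$. Here $\sum_i\lambda_i^2=1$, and $\max_i|\lambda_i|\le\sqrt\tau\to0$ by (2.2). Lindeberg's theorem and the Cramér–Wold device finish the proof. ∎

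### 4.3 Replicated Observations

A batch of $b$ independent observations is one observation from the model $I_b\otimes\mathcal L$. This model has dimension $q$ and leverage $\tau/b$. Passing to it multiplies divergences by $b$ and leaves relative spectral errors unchanged.

*Proof of Theorem 3.6.* Form $R+1$ batches of size $b=\lfloor m/(R+1)\rfloor=\Theta(m/L^2)$. Run Algorithm 2 on the batched model, using a new batch in every round and adding no noise. By Remark 5.5, parts (a) and (b) of Theorem 3.2 then hold with $p=L$ and $\gamma=\Theta(L^{-2})$. (Enlarging $L$ amounts to decreasing $\delta$.)

Lemma 4.1 gives $bD(\Sigma\|\hat\Sigma)=O(qL^4)$, which proves (a). Under the hypothesis of (b) we have $\tau/b\le\gamma/(256L)$. The pilot then has error at most $4\sqrt{\tau/(b\gamma)}=O(L^2\sqrt{\tau/m})$. ∎

## 5 Building Spectral Upper Bounds

This section proves Theorem 3.2. Section 5.1 defines a regularized leverage matrix and a potential function. Section 5.2 shows how to make leverage small by enlarging an upper bound. Section 5.3 shows how an accurate fit shrinks the upper bound. Section 5.4 alternates these two steps and handles the reuse of $y$.

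### 5.1 Preliminaries

We add a small ridge term to the Fisher information:
$$\langle X,Y\rangle_U^+=\langle X,Y\rangle_U+\tfrac1n\operatorname{tr}(XY).$$
The *frame at $U$* is the $\langle\cdot,\cdot\rangle^+_U$-orthonormal basis $M_1,\dots,M_q$ obtained by Gram–Schmidt from the input basis, together with the matrices $E_j=U^{-1/2}M_jU^{-1/2}$. It satisfies $\|\sum_jc_jE_j\|_F\le\|c\|$. Put $T^+(U)=\sum_jE_j^2$.

Let $f(U)$ be the log determinant of the Gram matrix of $\langle\cdot,\cdot\rangle_U^+$ in a Frobenius-orthonormal basis of $\mathcal L$. Then $f$ is nonincreasing in the Loewner order, and differences $f(U)-f(U')$ can be computed in any basis. For $U\succeq\kappa^{-1}I$,
$$-q\ln n\le f(U)\le q\ln(\kappa^2+1), \tag{5.1}$$
and this interval has length at most $qL/2$.

**Lemma 5.1.** *If $\Sigma\preceq U\preceq s\Sigma$, then $\|T^+(U)\|\le s^2\tau$.*

*Proof.* For $w\in\mathbb R^n$,
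$$w^\top U^{1/2}T^+(U)U^{1/2}w=\sum_j\|U^{-1/2}M_jw\|^2\le\sum_j\|\Sigma^{-1/2}M_jw\|^2.$$
The right side is the squared Hilbert–Schmidt norm of the map $M\mapsto\Sigma^{-1/2}Mw$ on $(\mathcal L,\langle\cdot,\cdot\rangle_U^+)$. We have $\langle M,M\rangle_U^+\ge s^{-2}\|M\|_\Sigma^2$. So this norm is at most $s^2$ times the corresponding one on $(\mathcal L,\langle\cdot,\cdot\rangle_\Sigma)$, which is
$$w^\top\Sigma^{1/2}T(\Sigma)\Sigma^{1/2}w\le\tau\,w^\top Uw.\qquad∎$$

The next lemma says that $f$ falls slowly as we move up from a point of small leverage.

**Lemma 5.2.** *If $0\prec U\preceq V$, then $f(U)-f(V)\le2\|T^+(U)\|\,(\ln\det V-\ln\det U)$.*

*Proof.* Use the frame at $U$. Let $U^{-1/2}VU^{-1/2}$ have orthonormal eigenvectors $w_i$ and eigenvalues $e^{h_i}$, where $h_i\ge0$. Define $a_{ik}=(w_i^\top E_jw_k)_{j\le q}\in\mathbb R^q$. Let $J\succeq0$ be the Gram matrix of the ridge term in this frame, and put
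$$\phi(s)=\ln\det\Big(J+\sum_{i,k}e^{-s(h_i+h_k)}a_{ik}a_{ik}^\top\Big).$$
At $s=0$ the matrix inside is the identity, and $\phi(1)=f(V)-f(U)$.

By the Cauchy–Binet formula, the determinant is a nonnegative combination of exponentials in $s$. Hence $\phi$ is convex, and
$$\phi(1)\ge\phi'(0)=-\sum_{i,k}(h_i+h_k)\|a_{ik}\|^2=-2\sum_ih_i\,w_i^\top T^+(U)w_i\ge-2\|T^+(U)\|\sum_ih_i.\qquad∎$$

### 5.2 Reducing Leverage

**Algorithm 1:** $\mathtt{Flatten}(U)$

1. While $\|T^+(U)\|>\gamma$:
   - Let $P$ project onto the eigenspaces of $T^+(U)$ with eigenvalue greater than $\gamma$.
   - Set $U\leftarrow U^{1/2}(I+P)U^{1/2}$.
2. Return $U$.

**Lemma 5.3.** *For $U\succeq\kappa^{-1}I$, Algorithm 1 stops within $qL/\gamma$ iterations and returns $V\succeq U$ with $\|T^+(V)\|\le\gamma$. If $U\succeq\Sigma$, then*
$$\Phi(V)\le\Phi(U)+qL/\gamma.$$
*If in addition the model has small leverage, then $\Phi(V)\le(1+\frac1{2L})\Phi(U)$.*

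*Proof.* Consider one iteration, in the frame at the current $U$, and put $W=(I+P)^{-1}=I-P/2$. The Gram matrix changes from the identity to a matrix $\Gamma$ with
$$\operatorname{tr}(I-\Gamma)=\sum_j\left[\operatorname{tr}E_j^2-\operatorname{tr}(WE_jWE_j)\right]\ge\sum_j\operatorname{tr}\big((I-W)E_j^2\big)=\tfrac12\operatorname{tr}(PT^+(U)).$$
Since $\ln\det\Gamma\le\operatorname{tr}(\Gamma-I)$, the potential $f$ falls by at least $\frac\gamma2\operatorname{rank}P$. Meanwhile $\ln\det U$ rises by $\ln2\cdot\operatorname{rank}P$.

By (5.1) there are at most $qL/\gamma$ iterations. Moreover, the total increase $\Delta=\ln\det V-\ln\det U$ satisfies
$$\tfrac\gamma2\Delta\le f(U)-f(V)\le qL/2. \tag{5.2}$$

Now suppose that $U\succeq\Sigma$. Each ordered eigenvalue of $\Sigma^{-1}V$ is at least the corresponding eigenvalue of $\Sigma^{-1}U$. Therefore $\Phi(V)\le\Phi(U)+\Delta$, and (5.2) gives the first bound.

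For the second bound, define $\underline U$ by replacing each eigenvalue $u_i$ of $\Sigma^{-1/2}U\Sigma^{-1/2}$ with $\min\{u_i,4\}$. Then
$$\Sigma\preceq\underline U\preceq4\Sigma,\qquad\underline U\preceq U,\qquad\ln\det U-\ln\det\underline U=\Phi(U).$$
By (5.2), monotonicity of $f$, and Lemmas 5.1 and 5.2,
$$\tfrac\gamma2\Delta\le f(\underline U)-f(V)\le32\tau\,(\Phi(U)+\Delta).$$
Small leverage gives $64\tau/\gamma\le1/(4L)$, so $\Delta\le\Phi(U)/(2L)$. ∎

### 5.3 Shrinking the Upper Bound

Given $V\succ0$ and a symmetric $X$, put $H=X+V/16$. If $H\not\succeq\kappa^{-1}I$, reset $H=I$. Define
$$\mathtt{Shrink}(V,X)=2(H^{-1}+I)^{-1}.$$
The output is always at least $\kappa^{-1}I$.

**Lemma 5.4.** *If $\Sigma\preceq V$ and $\|X-\Sigma\|_{V,\rm op}\le1/16$, then $U=\mathtt{Shrink}(V,X)$ satisfies $\Sigma\preceq U$ and $\Phi(U)\le(1-1/L)\Phi(V)$.*

*Proof.* We have $\Sigma\preceq H\preceq\Sigma+V/8$, so no reset occurs. Both $H^{-1}$ and $I$ are at most $\Sigma^{-1}$, and hence $U\succeq\Sigma$. Also
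$$U\preceq2H\preceq2\Sigma+V/4,\qquad U\preceq2I\preceq2\kappa\Sigma.$$
The ordered eigenvalues $u_i$ of $\Sigma^{-1}U$ and $v_i$ of $\Sigma^{-1}V$ thus satisfy $u_i\le\min\{2+v_i/4,\,2\kappa\}$.

If $v_i\le8$, then $u_i\le4$ contributes nothing to $\Phi(U)$. If $v_i>8$, then $u_i\le v_i/2$. In this case put $x=\log_2(v_i/4)$. Using $\log_2\kappa\le L$,
$$\log_2(u_i/4)\le\min\{x-1,L-1\}\le(1-1/L)x.$$
Summing over $i$ proves the lemma. ∎

### 5.4 Reusing the Observation

We now give the full algorithm. Each round performs a ridge regularized least squares fit and adds noise of variance $p$ to its coefficients.

**Algorithm 2:** $\mathtt{Pilot}(y)$

1. Set $U_0=I$.
2. For $t=0,1,\dots,R$:
   - Set $V_t=\mathtt{Flatten}(U_t)$, and let $(M_j,E_j)$ be the frame at $V_t$.
   - Set $x=V_t^{-1/2}y$ and draw $\xi_t\sim N(0,I_q)$.
   - Set $\theta_{t,j}=x^\top E_jx+\sqrt p\,\xi_{t,j}$ and $X_t=\sum_j\theta_{t,j}M_j$.
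   - Set $U_{t+1}=\mathtt{Shrink}(V_t,X_t)$.
3. Return $V=V_R$ and $X=X_R$.

*Proof of Theorem 3.2.* Every $U_t$ is at least $\kappa^{-1}I$, so Lemma 5.3 gives the running time. Note that $V_t$ and its frame are functions of $\theta_0,\dots,\theta_{t-1}$ alone. Put $\gamma_t=\|T^+(V_t)\|\le\gamma$.

**The error of one round.** In round $t$ define
$$A=V_t^{-1/2}\Sigma V_t^{-1/2},\qquad\bar\theta_{t,j}=\operatorname{tr}(E_jA),\qquad z_{t,j}=x^\top E_jx-\bar\theta_{t,j},\qquad\beta_{t,j}=\tfrac1n\operatorname{tr}(M_j\Sigma).$$
The coordinates of $\Sigma$ in the frame are $\bar\theta_t+\beta_t$. Hence
$$V_t^{-1/2}(X_t-\Sigma)V_t^{-1/2}=\sum_j\big(z_{t,j}-\beta_{t,j}+\sqrt p\,\xi_{t,j}\big)E_j. \tag{5.3}$$
For a unit vector $c$ we have $\|\sum_jc_jM_j\|_F\le\sqrt n$. Since also $\|\Sigma\|_F\le\sqrt n$, it follows that $\|\beta_t\|\le1$.

Let $\mathcal N_t$ be the event that
$$\Big\|\sum_j\xi_{t,j}E_j\Big\|\le\sqrt{2L\gamma_t},\qquad\|\xi_t\|\le\sqrt q+\sqrt{2L},\qquad\langle z_t,\xi_t\rangle\le\sqrt{2L}\,\|z_t\|.$$
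The vector $\xi_t$ is independent of $y$ and of the earlier rounds. By Fact A.1 and Gaussian concentration, $\mathcal N_t$ fails with probability at most $(2n+2)e^{-L}$.

For $t\le R$, let $\mathcal B_t$ be the event that $\Sigma\preceq V_t$ but at least one of the following fails:
$$\Big\|\sum_jz_{t,j}E_j\Big\|\le C_1\sqrt{pL\gamma_t},\qquad\|z_t\|\le C_1\sqrt{q+pL}. \tag{5.4}$$
Let $\mathcal B_{R+1}$ be the event $(y,X_R)\in\mathcal E$. Each $\mathcal B_t$ is determined by $(y,\theta_0,\dots,\theta_{t-1})$.

Suppose that $\Sigma\preceq V_t$, that $\mathcal N_t$ holds, and that $\mathcal B_t$ does not. Then (5.3), (2.2) and (3.1) give
$$\|X_t-\Sigma\|_{V_t,\rm op}\le(C_1+3)\sqrt{pL\gamma_t}=\tfrac1{16}\sqrt{\gamma_t/\gamma},\qquad\|X_t-\Sigma\|_{V_t}^2=O(p(q+L)). \tag{5.5}$$
By Lemmas 5.4 and 5.3, $\Sigma\preceq V_{t+1}$ if $t<R$.

Let $\mathcal G_t$ be the event that $\mathcal N_s$ holds and $\mathcal B_s$ does not for every $s<t$. Since $\Sigma\preceq I\preceq V_0$, induction shows that on $\mathcal G_t$ we have $\Sigma\preceq V_s$, (5.4) and (5.5) in every round $s<t$.

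**Comparison with an independent process.** Let $\mathbb P$ be the law of $(y,\theta_0,\dots,\theta_R)$. Define a second law $\mathbb Q$ by drawing $y\sim N(0,\Sigma)$ and then drawing each $\theta_t$ from $N(\bar\theta_t,pI)$ given the past.

The mean $\bar\theta_t$ depends only on $\Sigma$ and the earlier $\theta_s$. So under $\mathbb Q$ the sequence $(\theta_t)$ is independent of $y$. Conditioning on this sequence and applying Lemma 2.1 with $r=p$, $\mu=\gamma_t$ and $F_j=E_j$ gives
$$\mathbb Q(\mathcal B_t)\le2e^{-p}.$$
For $t=R+1$ the same bound is the hypothesis on $\mathcal E$.

Regard $\xi_s=(\theta_s-\bar\theta_s-z_s)/\sqrt p$ as a function of $(y,\theta_0,\dots,\theta_s)$. Then $\mathcal G_t$ is also determined by $(y,\theta_0,\dots,\theta_{t-1})$. The log likelihood ratio of $\mathbb P$ to $\mathbb Q$ on these variables is
$$\sum_{s<t}\left(\frac{\langle z_s,\xi_s\rangle}{\sqrt p}+\frac{\|z_s\|^2}{2p}\right).$$
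On $\mathcal G_t$, each term is at most
$$L+\|z_s\|^2/p\le(1+C_1^2)L+C_1^2q/p.$$
There are at most $3L^2$ terms, so by (3.1) the sum is at most $p/2$. Therefore
$$\mathbb P(\mathcal G_t\cap\mathcal B_t)\le e^{p/2}\,\mathbb Q(\mathcal B_t)\le2e^{-p/2}\le2e^{-L}.$$

Now take a union bound over the first failure. The probability that some $\mathcal N_t$ fails or some $\mathcal B_t$ occurs is at most
$$3L^2(2n+4)e^{-L}\le\delta/2.$$
From here on assume that neither happens. In particular, (c) holds.

**Progress.** Initially $\Phi(U_0)\le n\ln\kappa\le e^{L/10}$. Lemmas 5.3 and 5.4 give
$$\Phi(V_0)\le e^{L/10}+qL/\gamma,\qquad\Phi(V_{t+1})\le(1-1/L)\Phi(V_t)+qL/\gamma.$$
Since $R\ge2L^2$, we obtain $\Phi(V_R)\le1+qL^2/\gamma=O(qpL^3)$. Together with (5.5), this proves (a).

If the model has small leverage, the same lemmas give
$$\Phi(V_0)\le2e^{L/10},\qquad\Phi(V_{t+1})\le\left(1-\tfrac1{2L}\right)\Phi(V_t).$$
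Hence $\Phi(V_R)\le2e^{-9L/10}\le\ln2$, which implies $V_R\preceq8\Sigma$. Lemma 5.1 now gives $\gamma_R\le64\tau$. By (5.5),
$$\|X_R-\Sigma\|_{\Sigma,\rm op}\le8\cdot\tfrac1{16}\sqrt{64\tau/\gamma}=4\sqrt{\tau/\gamma}.$$
This proves (b). ∎

**Remark 5.5.** The size of $p$ in (3.1) was needed only for the comparison with $\mathbb Q$. Suppose instead that each round uses a new independent observation. Set $\xi_t=0$ and $p=L$, and define $\gamma$ from this $p$ by (3.1). Lemma 2.1 then gives $\mathbb P(\mathcal B_t)\le2e^{-L}$ directly for $t\le R$, and the proofs of (a) and (b) are otherwise unchanged.

## References

[1] T. W. Anderson. Asymptotically efficient estimation of covariance matrices with linear structure. *Annals of Statistics*, 1973.

[2] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[3] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford. Uniform sampling for matrix approximation. *ITCS*, 2015.

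[4] T. M. Cover and J. A. Thomas. *Elements of Information Theory*, second edition. Wiley, 2006.

[5] V. H. de la Peña and E. Giné. *Decoupling: From Dependence to Independence*. Springer, 1999.

[6] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, and A. Roth. Generalization in adaptive data analysis and holdout reuse. *NeurIPS*, 2015.

[7] Y. C. Eldar, J. Li, C. Musco, and C. Musco. Sample efficient Toeplitz covariance estimation. *SODA*, 2020. arXiv:1905.05643.

[8] H. O. Hartley and J. N. K. Rao. Maximum-likelihood estimation for the mixed analysis of variance model. *Biometrika*, 1967.

[9] A. Jambulapati, K. Shiragur, and A. Sidford. Efficient structured matrix recovery and nearly-linear time algorithms for solving inverse symmetric M-matrices. arXiv preprint, 2018.

[10] J. Jiang. REML estimation: asymptotic behavior and related topics. *Annals of Statistics*, 1996.

[11] G. Kamath, J. Li, V. Singhal, and J. Ullman. Privately learning high-dimensional distributions. *COLT*, 2019.

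[12] M. Kapralov, Y. T. Lee, C. Musco, C. Musco, and A. Sidford. Single pass spectral sparsification in dynamic streams. *FOCS*, 2014.

[13] M. Li, G. L. Miller, and R. Peng. Iterative row sampling. *FOCS*, 2013.

[14] K. V. Mardia and R. J. Marshall. Maximum likelihood estimation of models for residual covariance in spatial regression. *Biometrika*, 1984.

[15] J. J. Miller. Asymptotic properties of maximum likelihood estimates in the mixed model of the analysis of variance. *Annals of Statistics*, 1977.

[16] C. R. Rao. Estimation of variance and covariance components—MINQUE theory. *Journal of Multivariate Analysis*, 1971.

[17] D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. *AISTATS*, 2016.

[18] J. A. Tropp. An introduction to matrix concentration inequalities. *Foundations and Trends in Machine Learning*, 2015.

[19] A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

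[20] P. Zwiernik, C. Uhler, and D. Richards. Maximum likelihood estimation for linear Gaussian covariance models. *Journal of the Royal Statistical Society, Series B*, 2017. arXiv:1408.5604.

## A Concentration of Quadratic Forms

Here we prove Lemma 2.1 by standard decoupling [5] and the following bound for matrix series. For a random vector or matrix $Y$ we write $\|Y\|_{L^r}=(\mathbb E\|Y\|^r)^{1/r}$. The letter $C$ denotes absolute constants.

**Fact A.1** ([18, Theorem 4.1.1]). *Let $Y=\sum_ig_iY_i$, where the $Y_i$ are fixed $d_1\times d_2$ matrices and the $g_i$ are independent standard Gaussians or independent uniform signs. Suppose that $\|\sum_iY_iY_i^\top\|$ and $\|\sum_iY_i^\top Y_i\|$ are both at most $s^2$. Then*
$$\mathbb E\|Y\|\le s\sqrt{2\ln(d_1+d_2)},\qquad\Pr[\|Y\|\ge a]\le(d_1+d_2)e^{-a^2/(2s^2)}.$$

If one of the two sums has norm at most $s_0^2$, then $\|Y\|$ is an $s_0$-Lipschitz function of $g$. So for Gaussian $g$ and $\ln(d_1+d_2)\le L$, Gaussian concentration [2] gives
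$$\|Y\|_{L^r}\le C(s\sqrt L+s_0\sqrt r). \tag{A.1}$$
All matrices below have $d_1+d_2\le n^2+n\le e^L$.

*Proof of Lemma 2.1.* Let $x'$ be an independent copy of $x$. Then
$$x^\top F_jx-x'^\top F_jx'=2u^\top F_jv,$$
where $u=(x+x')/\sqrt2$ and $v=(x-x')/\sqrt2$ are independent with law $N(0,A)$. By Jensen's inequality, the $r$th moment of any seminorm of $z$ is at most that of $(2u^\top F_jv)_j$.

Adding independent $N(0,I-A)$ vectors to $u$ and $v$ can only increase this moment, again by Jensen's inequality. We may therefore bound the moments of $z'_j=u^\top F_jv$ for independent standard Gaussian vectors $u$ and $v$.

**Operator norm.** Given $u$, the matrix $\sum_jz'_jE_j$ is a symmetric Gaussian series in $v$. Its variance matrix is
$$\sum_{j,k}\langle F_ju,F_ku\rangle E_jE_k=W^\top W,\qquad W=\sum_jE_j\otimes F_ju.$$
By (A.1) and $r\ge L$,
$$\Big\|\sum_jz_j'E_j\Big\|_{L^r}\le C\sqrt r\,\|W\|_{L^r}.$$

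In turn $W=\sum_au_aW_a$, where $W_a=\sum_jE_j\otimes F_je_a$. The Gram matrix $(\operatorname{tr}F_jF_k)_{jk}$ is at most $I$, so
$$\sum_aW_a^\top W_a=\sum_{j,k}\operatorname{tr}(F_jF_k)E_jE_k\preceq\mu I.$$
Cauchy–Schwarz gives $\|\sum_jE_j\otimes F_j\|\le\mu$, so
$$\sum_aW_aW_a^\top=\Big(\sum_jE_j\otimes F_j\Big)^2\preceq\mu^2I.$$
By (A.1) and $r\mu\le1$, we get $\|W\|_{L^r}\le C(\sqrt{L\mu}+\mu\sqrt r)\le C\sqrt{L\mu}$. Thus $\|\sum_jz'_jE_j\|_{L^r}\le C\sqrt{rL\mu}$.

**Euclidean norm.** Write $z'=Kv$, where $K$ has rows $(F_ju)^\top$. Given $u$, Gaussian concentration bounds the $L^r$ norm of $Kv$ by $\|K\|_F+C\sqrt r\,\|K\|$.

The function $\|K\|_F=(u^\top\sum_jF_j^2\,u)^{1/2}$ is $\sqrt\mu$-Lipschitz in $u$ and has second moment at most $q$. Its $L^r$ norm is therefore at most $\sqrt q+C$.

As a Gaussian series in $u$, the matrix $K$ has variance matrices $(\operatorname{tr}F_jF_k)_{jk}\preceq I$ and $\sum_jF_j^2\preceq\mu I$. So (A.1) gives $\|K\|_{L^r}\le C\sqrt L$. Altogether $\|z'\|_{L^r}\le C\sqrt{q+rL}$.

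By Markov's inequality, each of the two norms exceeds $e$ times its $L^r$ bound with probability at most $e^{-r}$. ∎

## B Local Lower Bound

We use Assouad's method [19], on a basis adapted to the direction of largest leverage.

*Proof of Theorem 3.7.* By passing to $I_m\otimes\mathcal L$ it suffices to treat $m=1$. Change coordinates so that $\Sigma_0=I$, and let $w$ be a unit top eigenvector of $T(I)$.

The singular value decomposition of the map $E\mapsto Ew$ gives a Frobenius-orthonormal basis $E_1,\dots,E_q$ of $\mathcal L$ for which the vectors $E_jw$ are pairwise orthogonal. Put $s_j=\|E_jw\|$, so that $\sum_js_j^2=\tau_0$. For uniform $\omega\in\{\pm1\}^q$ define
$$\Sigma_\omega=I+a\sum_j\omega_jE_j,\qquad a=\min\left\{\frac1{100},\ \frac1{\sqrt{8\tau_0\ln(200n)}}\right\}.$$
Call $\omega$ *good* if $\|\Sigma_\omega-I\|\le1/2$. By Fact A.1, $\omega$ is good with probability at least $0.99$. Draw the observation from $N(0,\Sigma_\omega)$ if $\omega$ is good, and from $N(0,I)$ otherwise.

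Suppose that two good sign vectors differ in one coordinate. By (2.1) their laws have divergence at most $16a^2$, so by Pinsker's inequality [4] their total variation distance is at most $0.03$. A random $\omega$ and its $j$th neighbor are both good with probability at least $0.98$. Consequently every estimator of $\omega_j$ errs with probability at least $\frac12(1-0.03-0.02)>0.47$.

Apply this to the estimator $\hat\omega_j=\operatorname{sign}\langle(\hat\Sigma-I)w,E_jw\rangle$, and put
$$S=\sum_js_j^2\,\mathbf 1[\hat\omega_j\ne\omega_j].$$
Then $0\le S\le\tau_0$ and $\mathbb ES\ge0.47\tau_0$, so $\Pr[S\ge\tau_0/4]\ge0.29$. Hence for some good $\omega$, the event $S\ge\tau_0/4$ has conditional probability at least $1/4$.

By orthogonality of the $E_jw$, we have $\|(\hat\Sigma-\Sigma_\omega)w\|^2\ge a^2S$. Since $\Sigma_\omega\preceq\frac32I$, on that event
$$\|\hat\Sigma-\Sigma_\omega\|_{\Sigma_\omega,\rm op}\ge\tfrac23\cdot\tfrac12a\sqrt{\tau_0}\ge c\min\left\{\sqrt{\tau_0},\ 1/\sqrt{\ln(2n)}\right\}.\qquad∎$$
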